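# Tensor scaling dynamics and aspect-ratio invariance of the ultra-cold Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shape of an expanding quantum gas is a standard diagnostic of its initial state. Bradley, Clarke, Neely and Anderson recast the Gross-Pitaevskii equation exactly in coordinates locked to the three widths of the cloud, and argued that interactions forbid a free expansion with constant anisotropic aspect ratios. We extend their equations to the full covariance matrix, and prove that a fixed basis resolves the scaled wavefunction throughout a free expansion. We then settle the question of aspect-ratio invariance for every repulsive coupling. In three dimensions, the covariance of every state of finite energy and size is asymptotically a quadratic polynomial in time plus a nonzero isotropic tail proportional to $1/t$. No aspect ratio can therefore approach a value other than one faster than $t^{-3}$, and this rate is attained. The obstruction acts only at infinite time: for every shape we construct solutions whose aspect ratios are exactly constant during an arbitrarily large finite expansion. In two dimensions every shape can be preserved forever.

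## I. INTRODUCTION

A Bose-Einstein condensate (BEC) released from an anisotropic trap normally inverts its aspect ratio [1,2]. Turbulent condensates have instead been seen to expand with an almost constant aspect ratio [3], an effect that has been modelled with distributed vorticity [4]. Whether the Gross-Pitaevskii equation (GPE) allows such invariance exactly is a question about arbitrary states, so it cannot be answered with a scaling ansatz.

Most treatments of expansion freeze the profile of the cloud, either in the Thomas-Fermi regime [1,2] or at general coupling [5,6]. Exact changes of coordinates avoid this restriction. Meister *et al.* [7] use an affine frame driven by the Thomas-Fermi equations of a harmonic trap, and Carles and Maierhofer [8] use a prescribed lens transformation to compute scattering states. Closest to the present work, Bradley *et al.* [9] tie a diagonal frame to the true widths of the cloud, obtaining exact scaling dynamics equations (SDE) for arbitrary states and potentials.

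Reference [9] leaves three points open. Its frame does not follow rotation or shear. It fixes the size of the scaled cloud, but gives no bound on its gradients. Finally, its argument against nonlinear aspect-ratio invariance assumes that a sum of two positive terms can be isotropic only if each term is. This overlooks the possibility that the kinetic anisotropy compensates that of the interaction term.

Here we address all three points, the last being our main concern. The argument of Ref. [9] is local in time, so it would exclude invariance on every time interval. We show that this is false: exactly invariant solutions of any shape exist on any finite interval. For an infinite interval in three dimensions the conclusion of Ref. [9] is correct, and we prove it in a sharp quantitative form. In two dimensions there is no obstruction even at infinite time. All results are analytical.

Section II collects known facts, and Section III derives the tensor SDE. Section IV applies the scaling description to free expansion, and Section V discusses the scope of the results. The appendices contain the construction of the invariant solutions.

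## II. BACKGROUND

### A. Gross-Pitaevskii equation

We take $d=2$ or $3$, set $\hbar=m=1$, normalize $\|\psi\|=1$ in $L^2$, and absorb the atom number into the coupling $g>0$:

$$i\partial_t\psi=\left(-\tfrac12\nabla^2+V(x,t)+g|\psi|^2\right)\psi. \tag{1}$$

With $p=-i\nabla$, $X=\langle x\rangle$ and $y=x-X$, define

$$Q=\langle yy^T\rangle,\qquad K=\langle(p-\dot X)(p-\dot X)^T\rangle,\qquad U=\frac g2\int|\psi|^4 .$$

The continuity and momentum equations give the moment identities (see, e.g., Ref. [10])

$$\ddot X=-\langle\nabla V\rangle,\qquad \dot Q=\langle yp^T+py^T\rangle, \tag{2}$$

$$\ddot Q=2K+2U\mathbb 1-\langle y\,\nabla V^T+\nabla V\,y^T\rangle . \tag{3}$$

We allow any potential for which these hold with continuous right-hand sides. Free expansion means $V=0$, and then $E=\frac12\operatorname{tr}K+U$ is conserved.

A *shape* is a positive definite matrix of unit trace. An expansion is *aspect-invariant with shape $S$* on an interval starting at $t=0$ if, on that interval,

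$$Q(t)=\lambda(t)^2Q(0),\qquad Q(0)\propto S. \tag{4}$$

Let $\Sigma^n$ be the space with norm $\|f\|_{H^n}+\||x|^nf\|$. All our states lie in $\Sigma^1$, meaning that they have finite energy and size. We use the following standard theory for $V=0$ [11,12], which also covers a bounded, Lipschitz, time-dependent coupling. Data in $\Sigma^n$ or $H^n$, $n\ge1$, give a unique solution that is continuous in that space, depends continuously on the data, and extends as long as its $H^1$ norm stays bounded. For $d=3$ one also has $\nabla\psi\in L^4_tL^3_x$ on compact time intervals, again with continuous dependence.

### B. Affine coordinate scaling

Let $X(t)$ be any path, and $\Lambda(t)$ any matrix of positive determinant for which $B=\dot\Lambda\Lambda^{-1}$ is symmetric. Put $y=x-X=\Lambda\rho$ and

$$\psi=\frac{e^{i\Theta}\phi(\rho,t)}{\sqrt{\det\Lambda}},\qquad \Theta=\frac12\int_0^t|\dot X|^2dt'+\dot X\cdot y+\frac12y^TBy . \tag{5}$$

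This known transformation [7], checked in Appendix A, turns Eq. (1) into

$$i\partial_t\phi=\Big[-\tfrac12\nabla_\rho\cdot(\Lambda^T\Lambda)^{-1}\nabla_\rho+V+\frac{g|\phi|^2}{\det\Lambda}+\ddot X\cdot\Lambda\rho+\tfrac12\rho^T\Lambda^T\ddot\Lambda\rho\Big]\phi, \tag{6}$$

with $V$ evaluated at $X+\Lambda\rho$.

## III. TENSOR SCALING DYNAMICS: EQUATIONS OF MOTION

We now apply the locking idea of Ref. [9] to the affine frame. Take $X=\langle x\rangle$, and define

$$BQ+QB=\dot Q,\qquad \dot\Lambda=B\Lambda,\qquad \Lambda(0)=Q(0)^{1/2}. \tag{7}$$

Since $Q>0$, the first equation has a unique solution, which is symmetric. The matrices $\Lambda\Lambda^T$ and $Q$ obey the same linear initial value problem, so they are equal. Hence $|\phi|^2$ has zero mean and unit covariance at all times.

To close the equations, introduce

$$\mathsf k_{ij}=\operatorname{Re}\int\partial_i\phi^*\partial_j\phi,\qquad \mathsf c_{ij}=\int\rho_i\operatorname{Im}(\phi^*\partial_j\phi).$$

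Under Eq. (5), $p-\dot X$ becomes $-i\Lambda^{-T}\nabla_\rho+\dot\Lambda\rho$, so that

$$K=\Lambda^{-T}\mathsf k\Lambda^{-1}+\dot\Lambda\mathsf c\Lambda^{-1}+(\dot\Lambda\mathsf c\Lambda^{-1})^T+BQB. \tag{8}$$

Differentiating Eq. (7) gives $\ddot Q=\Omega Q+Q\Omega+2BQB$, where $\Omega=\dot B+B^2$. The terms $BQB$ cancel in Eq. (3), leaving

$$\ddot X=-\int|\phi|^2\nabla_xV,\qquad \ddot\Lambda=\Omega\Lambda,\qquad \Omega\Lambda\Lambda^T+\Lambda\Lambda^T\Omega=Z+Z^T, \tag{9}$$

$$Z=\Lambda^{-T}\mathsf k\Lambda^{-1}+2\dot\Lambda\mathsf c\Lambda^{-1}+\frac{g\,\mathbb 1}{2\det\Lambda}\int|\phi|^4-\int|\phi|^2\,\nabla_xV\,(\Lambda\rho)^T. \tag{10}$$

Equations (6), (9) and (10), with initial values fixed by Eqs. (5) and (7), are the tensor SDE. If the state and potential are even in each coordinate, then $\Lambda$ is diagonal and $\mathsf c=0$, and they reduce to the SDE of Ref. [9].

The system is equivalent to the GPE. Given a solution, the symmetry of $\Omega$ conserves $\Lambda^T\dot\Lambda-\dot\Lambda^T\Lambda=0$, so Eq. (5) defines a solution of Eq. (1). Equation (2) then gives $X=\langle x\rangle$. By Eqs. (3) and (8), the difference $D=Q-\Lambda\Lambda^T$ obeys $\ddot D=2BDB$ with zero initial data, so it vanishes.

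The frame also removes as much kinetic energy as any quadratic phase can. For every symmetric $B'$, Eqs. (2) and (7) give

$$\|(p-\dot X-B'y)\psi\|^2=\|(p-\dot X-By)\psi\|^2+\operatorname{tr}[(B'-B)Q(B'-B)]. \tag{11}$$

## IV. APPLICATIONS

From now on $V=0$, and Galilean invariance lets us set $X=0$.

### A. Free expansion: uniform resolution

Let $I=\operatorname{tr}Q$. We have $\|\nabla_\rho\phi\|^2=\|\Lambda^T(p-By)\psi\|^2\le I\,\|(p-By)\psi\|^2$. Comparing with $B'=(\dot I/2I)\mathbb 1$ in Eq. (11), and using $\operatorname{tr}K\le2E$, gives

$$\|\nabla_\rho\phi\|^2\le W\equiv2EI-\tfrac14\dot I^2 .$$

The trace of Eq. (3) is $\ddot I=4E+2(d-2)U>0$. Hence $\dot W=-(d-2)U\dot I$, a form of the pseudo-conformal law [13]. While $\dot I\le0$ we have $W\le2EI(0)$, and once $\dot I\ge0$ the function $W$ cannot increase. Therefore

$$\|\nabla_\rho\phi(t)\|^2\le2E\operatorname{tr}Q(0)\qquad\text{for all }t\ge0. \tag{12}$$

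Since $\langle\rho^2\rangle=d$, the oscillator number $\frac12(-\nabla_\rho^2+\rho^2-d)$ has mean at most $E\operatorname{tr}Q(0)$. The weight of $\phi$ outside the lowest $n$ oscillator shells is thus at most $E\operatorname{tr}Q(0)/n$. A basis chosen from the initial energy and size represents the entire expansion to a prescribed accuracy.

### B. Free expansion: long-time widths

Let $d=3$. At long times it is convenient to use Eq. (6) with $\Lambda=t\mathbb 1$, and to compactify time as in Ref. [12]. With $s=-1/t\in[-1,0)$, the field $v(\rho,s)=\phi(\rho,t)$ obeys

$$i\partial_sv=-\tfrac12\nabla^2v+g|s||v|^2v. \tag{13}$$

Let $\mathsf q(s)$ and $\mathsf k(s)$ be its position and momentum covariances, and let $u(s)=\frac g2\int|v|^4$. Then $Q(t)=t^2\mathsf q(s)$ and $U(t)=u(s)/t^3$.

The energy $\mathcal E=\frac12\|\nabla v\|^2+|s|u$ has derivative $-u\le0$. Hence $v$ extends continuously in $\Sigma^1$ to $s=0$, with $\nabla v\in L^4([-1,0];L^3)$. In terms of the density $n$ and current $J$ of $v$,

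$$\mathsf q''=2\mathsf k+2|s|u\mathbb 1,\qquad \mathsf k_{ij}'=-g|s|\int(J_i\partial_jn+J_j\partial_in),\qquad u'=g\int J\cdot\nabla n .$$

These identities hold for smooth data and extend by continuous dependence. Indeed, both integrals are bounded by $C\|v\|_{L^6}^2\|\nabla v\|_{L^3}^2$. By the Sobolev and Cauchy-Schwarz inequalities, the integral of this bound over $[s,0]$ is $O(|s|^{1/2})$. It follows that

$$\mathsf q''(s)=2\mathsf k(0)+2|s|u(0)\mathbb 1+O(|s|^{3/2}).$$

Integrating twice and returning to $t$, we find that *every three-dimensional free expansion satisfies*

$$Q(t)=A\,t^2-\mathsf q'(0)\,t+\mathsf k(0)+\frac{u_\infty}{3t}\,\mathbb 1+O(t^{-3/2}), \tag{14}$$

where $A=\mathsf q(0)>0$ and $u_\infty=u(0)=\lim_{t\to\infty}t^3U(t)$. The tail is isotropic whatever the anisotropy or vortex content of the state.

The tail cannot vanish, because $\|v(0)\|=1$. More precisely,

$$u_\infty\ge\frac{15\,g}{28\pi\,7^{3/2}\sqrt{\det A}} . \tag{15}$$

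To see this, change variables so that $n=|v(0)|^2$ has unit covariance. Let $n_*=\alpha(7-\rho^2)_+$ be normalized, so that it too has unit covariance. Then

$$\int n^2-\int n_*^2\ge2\int n_*(n-n_*)\ge2\alpha\int(7-\rho^2)(n-n_*)=0,$$

and $\int n_*^2=15/(14\pi\,7^{3/2})$.

### C. Aspect-ratio invariance: infinite times in three dimensions

Let $a_j^2(t)=\hat n_j^TQ(t)\hat n_j$ be the squared widths along any two unit vectors $\hat n_1,\hat n_2$. For a constant $\kappa$, Eq. (14) shows that $a_1^2-\kappa a_2^2$ is a polynomial plus $(1-\kappa)u_\infty/3t+O(t^{-3/2})$. Hence

$$\liminf_{t\to\infty}\;t^3\left|\frac{a_1^2(t)}{a_2^2(t)}-\kappa\right|\ \ge\ \frac{|1-\kappa|\,u_\infty}{3\,\hat n_2^TA\hat n_2}, \tag{16}$$

the left side being infinite unless the polynomial vanishes. Thus *no aspect ratio can stay at a value other than one for all large times, or approach such a value faster than $t^{-3}$.* This applies to each ratio separately, and requires no symmetry of the state.

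The bound is attained for every coupling and shape. Diagonalize $S$. Choose $\alpha>0$, an even $n\ge4$, and angles $\vartheta_j$ with $\frac12+n\sin^2\vartheta_j=\alpha S_{jj}$. In terms of Hermite functions, prescribe

$$v(\rho,0)=\prod_j\left[\cos\vartheta_j\,h_0(\rho_j)+\sin\vartheta_j\,h_n(\rho_j)\right].$$

Then $\mathsf q(0)=\mathsf k(0)=\alpha S$ and $\mathsf q'(0)=0$. The local solution of Eq. (13) extends back to $s=-1$ because $|\mathcal E'|\le\mathcal E/|s|$, and so defines a GPE solution with

$$Q(t)=\alpha(1+t^2)S+\frac{u_\infty}{3t}\mathbb 1+O(t^{-3/2}).$$

This gives equality in Eq. (16) for $\kappa=\hat n_1^TS\hat n_1/\hat n_2^TS\hat n_2$.

### D. Aspect-ratio invariance: finite times in three dimensions

By Eq. (3), invariance requires $K(t)+U(t)\mathbb 1\propto S$ at every instant. This is a continuum of conditions on the initial state. On a finite interval they can all be met. For $d=3$ and every $g>0$, we prove the following.

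**(i)** *For every shape $S$ there are solutions that are exactly aspect-invariant with shape $S$ on an interval $[0,T]$, with both $T$ and the expansion factor $\lambda(T)$ as large as desired.*

**(ii)** *Let $\psi_0$ be a spherically symmetric Schwartz state, and let $T,\epsilon>0$. For every shape $S$ sufficiently close to $\mathbb 1/3$, some normalized state within $\epsilon$ of $\psi_0$ in $\Sigma^1$ is exactly aspect-invariant with shape $S$ on $[0,T]$.*

Taking $g$ large in (ii) shows that an anisotropic, exactly invariant cloud can start with $U/E$ arbitrarily close to one.

The construction uses a simple mechanism. A weak wavepacket that comes to a tight focus at time $t_0$ interacts with itself mainly near $t_0$, and so adds a short pulse to $\ddot Q$. Packets placed far apart act independently. A train of them can therefore cancel any small, smooth departure from invariance, up to a quadratic polynomial in $t$. That polynomial is cancelled in turn by the choice of their positions and velocities. The remaining error is smaller than the original one, and the procedure can be repeated. Appendix B proves convergence, and Appendix C deduces (i) and (ii).

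### E. Aspect-ratio invariance: two dimensions

For $d=2$ the factor $|s|$ in Eq. (13) is absent, and the obstruction disappears. Appendix C proves the following.

**(iii)** *For $d=2$, every $g>0$ and every shape $S$, there is a solution that is exactly aspect-invariant with shape $S$ for all $t\ge0$.*

One anisotropic example at each coupling is elementary. It is known that any stationary state $\chi$ of the trap $V=|x|^2/2$ expands self-similarly [2,14]: Eq. (6) is solved by $\Lambda=\sqrt{1+t^2}\,\mathbb 1$ and $\phi=e^{-i\mu\arctan t}\chi$, where $\mu$ is the chemical potential.

Take $\chi$ to minimize the trapped energy among normalized states odd in $x_1$ and even in $x_2$. This dark soliton stripe exists by compactness. It can be taken nonnegative for $x_1>0$, and is then positive there by the maximum principle. Let $\check\chi(x_1,x_2)=\chi(x_2,x_1)$. In the first quadrant, replace $\chi$ by $\max(\chi,\check\chi)$ below the diagonal and by $\min(\chi,\check\chi)$ above it. This preserves the norm, the energy and the node at $x_1=0$. We may therefore assume $\chi\ge\check\chi$ for $0<x_2<x_1$. The inequality is strict near the $x_1$ axis, on which $\check\chi$ vanishes. Hence

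$$Q_{11}(0)-Q_{22}(0)=4\int_{0<x_2<x_1}(x_1^2-x_2^2)(\chi^2-\check\chi^2)>0 .$$

## V. DISCUSSION AND OUTLOOK

### A. Discussion

Our main results are Eqs. (14)–(16) and statements (i)–(iii). Together they decide, for every repulsive coupling and every anisotropic shape, when exact aspect invariance is possible:

| | Any finite interval | All $t\ge0$ |
|---|---|---|
| $d=2$ | possible | possible |
| $d=3$ | possible | impossible; optimal approach is $t^{-3}$ |

The tensor SDE combine the frame of Ref. [7] with the locking of Ref. [9], and Eq. (12) supplies a resolution guarantee that neither work gives. It bounds the error of representing the exact solution, not that of a particular time-stepping scheme. The compactification behind Eq. (14) is standard, and refined asymptotics of the wavefunction itself have been studied before [15]. To our knowledge, the isotropic covariance tail, the sharp bound (16) and statements (i)–(iii) are new.

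The states produced by the iteration are finely tuned, and we do not propose them as models of the turbulent clouds of Ref. [3]. In (i), and in (iii) for a general shape, their energy is mostly kinetic. In (ii) it can be mostly interaction energy, but the anisotropy is small. What they establish is that a constant aspect ratio over a finite time of flight is compatible with the GPE to any precision.

### B. Outlook

It remains to find the largest value of $U/E$ compatible with exact invariance at a given strong anisotropy. It would also be interesting to derive the analogue of Eq. (14) for dipolar gases, whose interaction stress is anisotropic and may single out shapes other than the sphere.

## APPENDIX A: AFFINE GPE

The phase in Eq. (5) satisfies $\nabla\Theta=\dot X+By$ and $\nabla^2\Theta=\operatorname{tr}B=\partial_t\ln\det\Lambda$. At fixed $x$ we also have $\partial_t\rho=-\Lambda^{-1}\nabla\Theta$. When Eq. (5) is inserted into $i\partial_t\psi+\frac12\nabla^2\psi$, the terms linear in $\nabla_\rho\phi$ therefore cancel, as do those containing $\operatorname{tr}B$. The phase leaves the potential

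$$\partial_t\Theta+\tfrac12|\nabla\Theta|^2=\ddot X\cdot y+\tfrac12y^T(\dot B+B^2)y .$$

Since $\dot B+B^2=\ddot\Lambda\Lambda^{-1}$, this gives Eq. (6).

## APPENDIX B: CORRECTING AN ALMOST INVARIANT EXPANSION

The strategy of removing an error by successive corrections on ever finer scales goes back to Nash [16]. We prove the estimates needed here directly.

### 1. Statement

In Appendices B and C, a *solution* is a solution $w$ of Eq. (1) with $V=0$, $g=1$ and arbitrary mass $\|w\|^2$. A solution of mass $g$ gives the normalized state $\psi=w/\sqrt g$ at coupling $g$.

Fix $T>0$. Choose axes that diagonalize $S$, and regard $S$ as a vector. Define

$$q_j[w](t)=\int x_j^2|w|^2,\qquad e[w]=q[w]-S\sum_jq_j[w].$$

Call $w$ *even* if it is even in each coordinate. A nonzero even solution with $e[w]=0$ satisfies Eq. (4). Write $\|f\|_*=\|f\|+\|f\|_\infty$ and $\|w\|_T=\sup_{0\le t\le T}\|w(t)\|_*$. Norms $C^j$ refer to $[0,T]$ unless stated otherwise.

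Given an integer $\sigma\ge2$, set

$$M=40\sigma,\qquad\gamma=\frac1{2M},\qquad k=12M^2,$$

so that $\gamma k=6M$. An even solution has *property $\mathcal H(L)$* if

$$\|w(0)\|_{H^{k+2}}\le L^k,\qquad\|w(0)\|_{\Sigma^k}\le L^{5k},\qquad\|e[w]\|_{C^2}\le L^{-M}.$$

**Correction lemma.** *Given $\sigma$, $T$, $b$ and a positive lower bound on the $S_j$, there is an $L_0$ with the following property. If $L\ge L_0$, $\|w\|_T\le b$, and $w$ has property $\mathcal H(L)$, then there is a nonzero even solution $\tilde w$ with*

$$e[\tilde w]=0\ \text{ on }[0,T],\qquad\|\tilde w(0)-w(0)\|_{\Sigma^\sigma}\le1/L .$$

*At fixed $L$ and $S$, the map $w(0)\mapsto\tilde w(0)$ is continuous in $\Sigma^2$.*

Below, $C$ and $c$ are positive constants depending only on the given quantities, and $L$ is large.

We use two basic estimates. First, the free propagator is bounded on $H^n$ and $\Sigma^n$ over bounded times. In either norm, $|w|^2w$ is bounded by $C\|w\|_\infty^2$ times the norm of $w$. As long as $\|w\|_\infty\le C$, Duhamel's formula and Gronwall's inequality therefore give

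$$\|w(t)\|_{H^n}\le C\|w(0)\|_{H^n},\qquad\|w(t)\|_{\Sigma^n}\le C\|w(0)\|_{\Sigma^n}. \tag{B1}$$

For data that are small in $H^2$, the bound on $\|w\|_\infty$ follows from Sobolev embedding and continuity in time.

Second, with $J$ the current of $w$,

$$\ddot q_j=2\|\partial_jw\|^2+\int|w|^4,\qquad \frac{d^3q_j}{dt^3}=\mathcal F_j(w)\equiv\int\left(2J\cdot\nabla|w|^2-4J_j\partial_j|w|^2\right). \tag{B2}$$

The quartic form $\mathcal F$ is bounded on $H^2$, and $|\mathcal F(w)|\le C\|w\|_\infty^2\|\nabla w\|^2$. Hence, when $\|w\|_T\le C$,

$$\|q[w]\|_{C^3}\le C\|w(0)\|_{\Sigma^1}^2. \tag{B3}$$

### 2. Superposition of distant clouds

Let $w_1,\dots,w_n$ be solutions with $\sum_\mu\|w_\mu\|_T\le b'$ and $\sum_\mu\|w_\mu(0)\|_{\Sigma^2}\le Y$, where $Y\ge1$. Suppose there are disjoint regions such that, throughout $[0,T]$, each $w_\mu$ has $L^2$ norm at most $\varepsilon$ outside its own region. Let $\hat w$ be the solution with data $\sum_\mu w_\mu(0)$. We claim that if $\xi\equiv Y^2(n^2\varepsilon)^{1/4}$ is small enough, then

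$$\Big\|\hat w-\sum_\mu w_\mu\Big\|_T+\Big\|q[\hat w]-\sum_\mu q[w_\mu]\Big\|_{C^2}\le C\xi. \tag{B4}$$

Both the constant and the smallness threshold depend only on $b'$ and $T$.

For $\mu\ne\mu'$, every point lies outside at least one of the two regions. Thus $\|w_\mu w_{\mu'}\|\le C\varepsilon$ and $\int|x|^2|w_\mu w_{\mu'}|\le CY\varepsilon$. The first bound shows that $\sum w_\mu$ solves the GPE up to an $L^2$ error $Cn^2\varepsilon$.

As long as $\|\hat w\|_\infty\le b'+1$, Gronwall's inequality gives $\|\hat w-\sum w_\mu\|\le Cn^2\varepsilon$, and Eq. (B1) gives $\|\hat w\|_{\Sigma^2}\le CY$. The inequality $\|f\|_\infty\le C\|f\|^{1/4}\|f\|_{H^2}^{3/4}$ then yields $\|\hat w-\sum w_\mu\|_\infty\le C\xi<1$. By continuity, these bounds hold on all of $[0,T]$.

Finally let $\Delta=q[\hat w]-\sum q[w_\mu]$. The Cauchy-Schwarz inequality and the bound on cross terms give $\|\Delta\|_{C^0}\le CYn^2\varepsilon$, while Eq. (B3) gives $\|\Delta\|_{C^3}\le CY^2$. The interpolation $\|\Delta\|_{C^2}\le C\|\Delta\|_{C^0}^{1/3}\|\Delta\|_{C^3}^{2/3}$ completes the proof of Eq. (B4).

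### 3. The pulse produced by a focus

For $\alpha=1,\dots,d$, let $G^\alpha$ be the normalized solution of the *linear* Schrödinger equation

$$G^\alpha(x,t)\propto\prod_j(b_j+it)^{-1/2}\exp\left[-\frac{x_j^2}{2(b_j+it)}\right],$$

with $b_\alpha=1$ and $b_j=2$ for $j\ne\alpha$. Its current is $J_j=\beta_jx_j|G^\alpha|^2$, where $\beta_j=t/(t^2+b_j^2)$. Integration by parts gives

$$\mathcal F_j(G^\alpha)=\Big(2\beta_j-\sum_l\beta_l\Big)\mathcal N(t),\qquad \mathcal N=\int|G^\alpha|^4\propto(t^2+1)^{-1/2}(t^2+4)^{-(d-1)/2}.$$

With $\mathbf 1=(1,\dots,1)$ and coordinate vectors $\mathbf e_\alpha$, the resulting pulse has the form

$$F^\alpha(t)\equiv-\int_t^\infty\mathcal F(G^\alpha)\,dt'=a(t)\mathbf 1-f(t)\mathbf e_\alpha, \tag{B5}$$

where $a$ and $f$ do not depend on $\alpha$, and

$$f(t)=2\int_{|t|}^\infty\mathcal N(s)\left(\frac s{s^2+1}-\frac s{s^2+4}\right)ds>0 .$$

Both $a$ and $f$ are smooth and even. They and all their derivatives are $O(|t|^{-3})$; for $d=2$ this uses $\beta_1-\beta_2=O(|t|^{-3})$. Put $f_0=\int_{\mathbb R}f$.

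### 4. One correction step

Let $w$ have property $\mathcal H(L)$, with $\|w\|_T\le b+1$. Set

$$\delta=L^{-M},\qquad\ell=L^{-1-\gamma},\qquad\tau=\ell^2,\qquad h=L^{-3},\qquad R=L^{5+\gamma}.$$

*Regularity of the error.* Equation (B1), Sobolev embedding and interpolation between derivatives of order $0$ and $k$ give $\|\nabla^nw\|_*\le CL^n$ for $n\le k$. The norm $\|\cdot\|_*$ is submultiplicative. Using the GPE and Leibniz's rule, induction on $j$ then gives

$$\|\partial_t^j\nabla^nw\|_*\le CL^{2j+n}\qquad(2j+n\le k).$$

Let $z=\ddot e[w]$ and $r=k/2-1$. By Eq. (B2), $\|z\|_{C^j}\le CL^{2j+2}$ for $j\le r$, and by hypothesis $\|z\|_{C^0}\le\delta$. Extend $z$ to $\mathbb R$ by a fixed linear extension operator that is bounded on each $C^j$, $0\le j\le r$. The components of $z$ still sum to zero.

*Decomposition into pulses.* Let $f_\tau(t)=f(t/\tau)/(\tau f_0)$ and $\mathcal Dz=z-f_\tau*z$. The operator $\mathcal D$ commutes with differentiation and has norm at most $2$ on $L^\infty$. Also $\|\mathcal Dz\|_\infty\le C\tau\|\dot z\|_\infty$, because $\int|t|f<\infty$. As in van Cittert deconvolution [17], set $\varphi=\sum_{j=0}^{r-1}\mathcal D^jz$. Then $f_\tau*\varphi=z-\mathcal D^rz$, and

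$$\|\mathcal D^rz\|_\infty\le CL^2(\tau L^2)^r\le\delta L^{-4},\qquad\|\varphi\|_\infty\le C\delta,\qquad\|\varphi^{(j)}\|_\infty\le CL^2\tau^{-j}\quad(j\le r).$$

Fix a constant $C_0$ large enough that the weights $\omega_\alpha=\varphi_\alpha+C_0\delta$ lie in $[\delta,C\delta]$. Since $\sum_\alpha\varphi_\alpha=0$, Eq. (B5) gives

$$\frac1{\tau f_0}\sum_\alpha\int\omega_\alpha(s)F^\alpha\Big(\frac{t-s}\tau\Big)ds=\text{const}-(f_\tau*\varphi)(t).$$

Replace the integral by its Riemann sum over $s\in h\mathbb Z$. By Poisson summation, the error is at most $Ch^r$ times the $L^1$ norm of the $r$th derivative of the integrand. This is at most $CL^2(h/\tau)^r\le\delta L^{-4}$. For $t\in[0,T]$, the points outside $[-1,T+1]$ contribute at most $C\delta\tau^2\le C\delta L^{-4}$.

Label the remaining pairs $(\alpha,s)$ as $(\alpha_\nu,t_\nu)$. There are at most $CL^3$ of them. Define masses $m_\nu>0$ by

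$$2^{d+1}m_\nu^2\ell^{-d}=\frac{h\,\omega_{\alpha_\nu}(t_\nu)}{\tau f_0}.$$

Since $m_\nu^2$ is comparable to $\delta h\ell^{d-2}$, we have $\delta\le m_\nu\le\delta^{1/2}$. On $[0,T]$,

$$\ddot e[w]+2^{d+1}\sum_\nu m_\nu^2\ell^{-d}F^{\alpha_\nu}\Big(\frac{t-t_\nu}\tau\Big)=\text{const}+O(\delta L^{-4}). \tag{B6}$$

*Realizing the pulses.* Let $w_\nu$ be the nonlinear solution that agrees at $t=0$ with the linear solution

$$G_\nu=m_\nu^{1/2}\ell^{-d/2}\,G^{\alpha_\nu}\Big(\frac x\ell,\frac{t-t_\nu}\tau\Big).$$

Its data have $H^2$ norm at most $C\eta$, where $\eta=\delta^{1/4}\ell^{-2}$ is small. Since $|t_\nu|\le T+1$, Eq. (B1) gives

$$\|w_\nu(t)\|_{\Sigma^n}\le Cm_\nu^{1/2}\ell^{-n}\qquad(n\le k+2). \tag{B7}$$

Duhamel's formula gives $\|w_\nu-G_\nu\|_{H^2}\le C\eta^3$, so $|\mathcal F(w_\nu)-\mathcal F(G_\nu)|\le C\eta^6$. Integrating Eq. (B2),

$$\ddot q[w_\nu]=\text{const}+m_\nu^2\ell^{-d}F^{\alpha_\nu}\Big(\frac{t-t_\nu}\tau\Big)+O(\eta^6).$$

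These errors sum to at most $CL^3\eta^6\le C\delta^{3/2}L^{16}\le\delta L^{-4}$. Put $m=2^{d+1}\sum_\nu m_\nu$. By Eq. (B6),

$$e[w]+2^{d+1}\sum_\nu q[w_\nu]=mP(t)+O(\delta L^{-4})\quad\text{in }C^2, \tag{B8}$$

where $mP$ is the quadratic Taylor polynomial of the left side at $t=0$. By Eqs. (B3) and (B7), and since $\delta\le m$, the coefficients of $P$ are at most $C\ell^{-2}$ in size.

*Placing the packets.* For a large fixed $C_1$, each quadratic $S_j(R^2+C_1t^2/\ell^2)-P_j(t)$ is strictly positive on $\mathbb R$ and has positive leading coefficient. It can be written uniquely as

$$S_j(R^2+C_1t^2/\ell^2)-P_j(t)=|R_j+\zeta_jt|^2,\qquad R_j>0,\quad\operatorname{Im}\zeta_j>0. \tag{B9}$$

Here $cR\le R_j\le CR$ and $|\zeta_j|\le C/\ell$.

Assign to the labels $\nu$ equally spaced angles $\vartheta_\nu$ spanning $[\pi/12,\pi/6]$. For each $\nu$, take the $2^d$ straight paths

$$X_j(t)=\pm\sqrt2\operatorname{Re}\left[e^{i\vartheta_\nu}(R_j+\zeta_jt)\right]$$

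with independent signs, and the $2^d$ paths with $\operatorname{Im}$ in place of $\operatorname{Re}$. Along each path place the exact solution

$$e^{i\dot X\cdot x-i|\dot X|^2t/2}\,w_\nu(x-X(t),t).$$

Because $w_\nu$ is even, this copy has moments $q_j[w_\nu]+m_\nu X_j^2$. The mean of $X_j^2$ over the $2^{d+1}$ paths is $|R_j+\zeta_jt|^2$. By Eqs. (B8) and (B9), the moments of $w$ and of all the copies therefore add up to

$$S\Big[\sum_jq_j[w]+m\,(R^2+C_1t^2/\ell^2)\Big]+O(\delta L^{-4})\quad\text{in }C^2. \tag{B10}$$

*The new solution.* Let $w_+$ be the solution whose data are the sum of $w(0)$ and the data of all the copies. It is even.

The initial centers of the copies lie at least $cR$ from the origin. They are also at least $cR/L^3=cL^{2+\gamma}$ from one another, and they move by at most $CL^{1+\gamma}$ during $[0,T]$. We can thus surround them by disjoint balls of radius $cL^{2+\gamma}$, all disjoint from a ball of radius $cR$ about the origin.

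By Eq. (B7), each copy has norm at most $CL^{-k}$ outside its ball. By Eq. (B1), $w$ has norm at most $C(L^5/R)^k=CL^{-6M}$ outside the central ball. The norms of the copies sum to at most

$$CL^3\delta^{1/4}\ell^{-n}\ \text{ in }H^n,\qquad CL^3\delta^{1/4}R^n\ \text{ in }\Sigma^n,\qquad CL^3\eta\ \text{ in }\|\cdot\|_T, \tag{B11}$$

and interpolation gives $\|w(0)\|_{\Sigma^2}\le CL^{10}$. So Eq. (B4) applies, with

$$\xi\le CL^{20}\,(L^{6-6M})^{1/4}\le\delta L^{-4}.$$

It follows that $q[w_+]$ itself has the form (B10). In particular $\|e[w_+]\|_{C^2}\le C\delta L^{-4}$.

Let $L_+=L^{1+2\gamma}$, so that $L_+^{-M}=\delta/L$. By Eq. (B11),

$$\|w_+(0)\|_{H^{k+2}}\le L^k+\ell^{-k}\le L_+^k,\qquad\|w_+(0)\|_{\Sigma^k}\le L^{5k}+R^k\le L_+^{5k}.$$

Thus $w_+$ has property $\mathcal H(L_+)$. Since $\delta^{1/4}=L^{-10\sigma}$ and $R\le L^6$, Eqs. (B4) and (B11) also give

$$\|w_+(0)-w(0)\|_{\Sigma^\sigma}\le L^{-3},\qquad\|w_+\|_T\le\|w\|_T+L^{-3}. \tag{B12}$$

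### 5. Iteration

For large $L_0$, each step at least doubles $L$. The increments in Eq. (B12) then sum to less than $1/L$. The bound $\|w\|_T\le b+1$ persists, so the step can be repeated indefinitely with the same constants. The data converge in $\Sigma^\sigma$, and continuous dependence gives $e[\tilde w]=0$ for the limit.

By Eq. (B10) and $m\ge\delta$, the sum $\sum_jq_j(0)$ strictly increases at each step. Hence $\tilde w\ne0$, even if $w=0$.

Finally, at each step the finitely many parameters $m_\nu$, $R_j$ and $\zeta_j$ depend continuously on $e[w]\in C^2$, and so on $w(0)\in\Sigma^2$. The iteration converges uniformly, so its limit is continuous in $w(0)$. This proves the lemma.

## APPENDIX C: EXACTLY INVARIANT STATES

Here $M$ and $k$ take their values for $\sigma=2$. In three dimensions we use the symmetry

$$w\mapsto\theta^{-1}w(x/\theta,t/\theta^2). \tag{C1}$$

It multiplies the mass by $\theta$ and time intervals by $\theta^2$, and preserves shapes and expansion factors.

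### 1. Statement (i)

Apply the lemma to $w=0$, with $\sigma=k+2$ and its own large $L$. This gives a nonzero even solution $w_*$ with data in $\Sigma^{k+2}$, with $e[w_*]=0$ on $[0,T]$, and with mass $m_*<g/16$. Keep $w_*$ fixed.

For a new large $L$, put $R=L^{1/2}$ and place eight boosted copies of $w_*$ along the paths $X_j=\pm R\sqrt{S_j}\,(1+t)$. Their moments add up to

$$8q[w_*]+8m_*R^2(1+t)^2S,$$

which is proportional to $S$. Apply Eq. (B4) with the octants as regions, $Y\le CR^2$ and $\varepsilon\le CR^{-k}$. The solution $w$ with the summed data has $\|w\|_T$ bounded independently of $L$, and

$$\|e[w]\|_{C^2}\le CL^{2-k/8},\qquad\|w(0)\|_{\Sigma^{k+2}}\le CL^{k/2+1}.$$

For large $L$ it therefore has property $\mathcal H(L)$, and the lemma with $\sigma=2$ gives an exactly invariant $\tilde w$.

Let $I=\sum_jq_j[\tilde w]$. Both $I(0)$ and $\dot I(0)$ are bounded quadratic forms on $\Sigma^1$, so the correction changes them by $O(R/L)$. Hence $\dot I(0)/I(0)\to2$ as $L\to\infty$. Convexity of $I$ gives $\lambda(T)^2\ge1+T$ for large $L$. The mass of $\tilde w$ tends to $8m_*<g$, so Eq. (C1) with some $\theta>1$ makes it exactly $g$ and lengthens the interval. Since $T$ was arbitrary, (i) follows.

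### 2. Statement (ii)

Let $w$ have data $\sqrt g\,\psi_0$, and work on $[0,2T]$ with shapes satisfying $S_j\ge1/4$. For large $L$ the first two conditions of $\mathcal H(L)$ hold. Spherical symmetry gives

$$e[w]=\left(\tfrac13\mathbf 1-S\right)\sum_jq_j[w],$$

so the third condition holds for all $S$ sufficiently close to $\mathbf 1/3$. The lemma gives invariant data within $1/L$ of $w(0)$. Equation (C1) with $\theta=1+O(1/L)$ restores the mass $g$, and the rescaled interval contains $[0,T]$. Dilations act continuously on $\Sigma^1$, so choosing $L$ large first and then $S$ proves (ii).

### 3. Statement (iii)

Let $d=2$ and $T=1$. For $m\in[g/2,2g]$, let $w_m$ be the solution whose data are the positive multiple of $e^{-|x|^2/2}$ with mass $m/8$. By radial symmetry and the trace of Eq. (3), $8q[w_m]=mP(t)$ is exactly quadratic in $t$, with coefficients continuous in $m$.

Place eight copies of $w_m$ using Eq. (B9) and the paths that follow it, now with $\ell=1$, $R=L^4$ and the single angle $\pi/6$. Their moments add up to a multiple of $S$. Equation (B4) applies with balls of radius $cR$, $Y\le CL^8$ and $\varepsilon\le CL^{-4k}$. The summed data are bounded in $H^{k+2}$ and are $O(L^{4k})$ in $\Sigma^k$. Hence the hypotheses of the lemma hold for large $L$, uniformly in $m$.

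The mass of the corrected solution $\tilde w$ is continuous in $m$, and tends uniformly to $m$ as $L\to\infty$. By the intermediate value theorem it equals $g$ for some $m$. Equation (6) with $\Lambda=(1+t)\mathbb 1$ now shows that

$$\psi(x,t)=\frac{e^{i|x|^2/[2(1+t)]}}{\sqrt g\,(1+t)}\;\tilde w\Big(\frac x{1+t},\frac t{1+t}\Big)$$

is a normalized solution of Eq. (1) in $\Sigma^1$. Since $t/(1+t)\in[0,1)$, its covariance is proportional to $S$ for all $t\ge0$.
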